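\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\F{\mathbf F}\def\N{\mathbf N}
\def\cO{\mathcal O}\def\D{\mathcal D}\def\cL{\mathcal L}
\def\Iw{\mathrm{Iw}}\def\rb{{\bar\rho}}
\def\lf{\lfloor}\def\rf{\rfloor}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Sharp parabolas for the slopes of $p$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, $N$ a level prime to $p$, and $k$ an even integer.
Let $\N_k$ be the Newton polygon of $U$ on overconvergent cusp forms of
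weight $k$ and tame level $\Gamma_0(N)$. For $(p,N,k)=(3,1,0)$, Smithline
found a parabola below $\N_k$ which meets it infinitely often. We determine
$\N_k(m)$ up to $O(\log m)$ for every $(p,N,k)$, with no regularity
hypothesis: it is a parabola plus an explicit self-similar function. We
deduce that Smithline's phenomenon occurs for exactly fourteen triples
$(p,N,k)$, and in weight zero we give each parabola with all its points of
contact. The proof rests on an explicit polygon below $\N_k$ and an exact
criterion for contact with it.
\end{abstract}

\section{Overview and background}

Fix an odd prime $p$, a positive integer $N$ not divisible by $p$, and an
even integer $k$. Let $Q_k(t)=\det(1-tU)$ on overconvergent cusp forms of
weight $k$ and tame level $\Gamma_0(N)$, and let $\N_k$ be its Newton
polygon. The main theorem of \cite{sm} is that for $(p,N,k)=(3,1,0)$,
$$\N_0(m)\ge (3m^2+m)/2,$$
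with equality exactly when $m=(3^i-1)/2$. Call a parabola \emph{sharp} if it
lies on or below $\N_k$ for all large $m$ and meets $\N_k$ at arbitrarily
large $m$. We find all sharp parabolas, and what replaces them when there is
none.

Let $\mu$ be the index of $\Gamma_0(N)$ in $SL_2(\Z)$. Put $s=(p-1)\mu/12$
and $h=(p+1)/2$. With $\{\cdot\}$ the fractional part, define for $y>0$
\begin{equation}\label{defT}
B_Q(y)=Q\{y/Q\}(1-\{y/Q\}),\qquad
T(y)=\sum_{q\in p^{\Z}}\bigl(B_{pq}(y)-B_{hq}(y)\bigr).
\end{equation}
The function $T$ is continuous and $T(py)=pT(y)$. We will see that $T\ge0$,
with zeros exactly at the powers of $p$.

In section 2 we study a polygon which depends only on $p$ and $k$. In
section 3 we use it to bound the minors of $U$. In section 4 we obtain a
polygon $\hat\N_k$ below $\N_k$, and we decide, for each residual
representation, at which vertices the bound is attained.

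In section 5 we prove the main results. There is a rational number
$b=b(p,N,k)$ such that (Theorem \ref{asym})
\begin{equation}\label{main}
\N_k(m)=\Pi(m)+s\,T(m/s)+O(\log m),\qquad \Pi(m)=\frac{6m^2}{(p+1)\mu}+bm .
\end{equation}
A sharp parabola exists if and only if (Theorem \ref{class})
\begin{equation}\label{list}
\begin{array}{l}
(p,N)=(3,1)\text{ and }k\in\{-4,0,2,6\},\quad\text{or}\\[2pt]
(p,N)\in\{(3,2),(3,5),(5,1),(7,1),(11,1)\}\text{ and }k\in\{0,2\}.
\end{array}
\end{equation}
In every other case $\N_k(m)\ge\Pi(m)+\frac12\log_pm-O(1)$. For $k=0$ the six
sharp parabolas lie below $\N_0$ for all $m\ge0$, and Theorem \ref{table}
lists their points of contact.

We do not treat $p=2$. When a residual representation is irreducible at $p$,
we determine the sums of its slopes between points of contact, but not the
individual slopes.

\subsection{Earlier work and motivating conjectures}

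Quadratic lower bounds in all levels go back to Wan \cite{wan}. Smithline's
thesis has the bound $\N_0(m)\ge m^2$ for $(p,N)=(5,1)$; see \cite{kil}.
Buzzard and Calegari \cite{bc} computed the slopes for $(2,1,0)$. Loeffler
\cite{loe} discusses conjectural formulas for $(3,1,0)$ and $(5,1,0)$, and
Roe \cite{roe} reports that Loeffler later computed the slopes in the first
case.

Following Buzzard, $p$ is \emph{regular} for $N$ if every eigenvalue of $T_p$
on cusp forms of level $\Gamma_0(N)$ and weight at most $p+1$ is a unit. For
regular $p$, the ghost conjecture of Bergdall and Pollack \cite{bp} predicts
$\N_k$. Liu, Truong, Xiao and Zhao \cite{ltxz2} proved its version for a fixed
absolutely irreducible residual representation which is reducible and very
generic at a prime $p\ge11$. Wang \cite{wang} treats nongeneric reducible
cases, and \cite{bp2} treats direct sums. The irreducible case is raised as a
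question in the introduction of \cite{ltxz2}.

We do not use these theorems, but we use several of their ideas. The function
$G$ of section 2 is a form of the ghost series. Lemma \ref{dual} and
Proposition \ref{cone} adapt ghost duality and the near-Steinberg ranges of
\cite{ltxz1}. Projective modules over $\Z_p[[GL_2(\Z_p)]]$, the normalization
of the matrix, and the zeros of minors at classical weights come from
\cite{ltxz1,ltxz2}. Proposition \ref{top} is a version of the halo estimate
of \cite{lwx} as refined there. We replace the Lagrange interpolation of
\cite{ltxz2} by a maximum principle, Lemma \ref{key}. Functions like $T$ are
familiar from Delange's work on sums of digits \cite{del}.

\subsection{Spaces of modular forms}

Write $S_\kappa$ for the classical cusp forms of weight $\kappa$ on
$\Gamma_0(N)$. The eigenforms with $\kappa\equiv k \pmod{p-1}$ give finitely
many semisimple residual representations $\rb$. Let $E$ be a large finite
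extension of $\Q_p(\sqrt p)$, with integers $\cO$ and residue field $\F$. A
subscript $\rb$ denotes localization with respect to the $T_\ell$,
$\ell\nmid 2pN$. Let $\omega$ and $\omega_2$ be the fundamental characters of
levels one and two of the inertia group $I_p$. Besides the Eichler--Shimura
isomorphism, we quote two results.

\begin{thm}[Coleman, Coleman--Mazur \cite{c1,c2,cm}]\label{col}
There are series $Q_\rb(z,t)\in1+t\,\cO\langle z\rangle[[t]]$, entire in $t$,
such that $Q_\rb(\kappa-1,t)$ is the $\rb$-factor of $Q_\kappa(t)$ for all
integers $\kappa\equiv k\pmod{p-1}$. The series of level $N$ divides the
series of level $4N$. Overconvergent forms of weight $\kappa$ and slope less
than $\kappa-1$ are classical.
\end{thm}

\begin{thm}[Deligne, Fontaine; {\cite[Theorems 2.5, 2.6]{ed}}]\label{df}
Let $f$ be a cuspidal eigenform of level prime to $p$ and weight
$2\le\kappa\le p+1$. If $a_p(f)$ is a unit, then $\rb_f$ is reducible at $p$.
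Otherwise it is irreducible at $p$, and
$\rb_f|_{I_p}\cong\omega_2^{\kappa-1}\oplus\omega_2^{p(\kappa-1)}$.
\end{thm}

\subsection{Notations for discs and polygons}

The valuation $v$ has $v(p)=1$. We write $x_+=\max(x,0)$, and $[P]$ for $1$ or
$0$ according as $P$ holds or not. Put $F(i)=\sum_{l=1}^i(1+v(l))=v((pi)!)$,
so that $F(\lf i/p\rf)=v(i!)$. A \emph{vertex} of a convex polygon is an
abscissa where the slope strictly increases.

The variable $z$ stands for the weight minus one. For $d\in\Z$ put
$w_d=p(z-d)$. A \emph{disc} of depth $\nu$, for an integer $\nu\ge1$, is a set
$\zeta=\{z:v(w_d)\ge\nu\}$, and $v_\zeta$ is its Gauss valuation. Each disc
contains $p$ discs of the next depth, its \emph{children}. The discs form a
tree whose root $\zeta_1$ is the closed unit disc. Put
$V(\zeta,d)=v_\zeta(w_d)$ and $V(d',d)=1+v(d'-d)$.

\section{Computing a polygon independent of the level}

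Let $\D$ be the set of positive integers congruent to $k-1$ modulo $p-1$.
They are odd. For $x\ge0$ put
$$G_\zeta(x)=\sum_{d\in\D}\min(x-d,\,pd-x)_+\,V(\zeta,d).$$
Let $\hat G_\zeta$ be the lower convex hull of $G_\zeta$, and let
$\theta_X(\zeta)$ be the increase of its slope at $X$. We allow the point
$k-1$ in place of $\zeta$, with $0\cdot\infty=0$, and then write $G$, $\hat G$,
$\theta_X$. On a bounded interval, $\hat G_\zeta=\hat G$ for all small discs
$\zeta$ about $k-1$.

The \emph{breakpoints} of $d$ are $d$, $hd$ and $pd$. The first and last lie
in $\D$, and the \emph{centre} $hd$ is midway between consecutive elements of
$\D$. Away from breakpoints $G_\zeta'(x)=v_\zeta(\eta_x)$, where
$$\eta_x=\prod_{d<x<hd}w_d\Big/\prod_{hd<x<pd}w_d .$$
The first slope of $\hat G_\zeta$ is zero, and its vertices lie in $\D$. The
number $1$ is not a vertex, because $G_\zeta(p)=0$ if $1\in\D$.

Fix $X\in\D$ with $X\ge3$. Let $\eta_-$ and $\eta_+$ be $\eta_x$ for $x$ just
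below and just above $X$. The zeros of $\eta_+$ are the \emph{right nodes},
and the poles of $\eta_-$ are the \emph{left nodes}. The \emph{ends} are $X$
and, if $p\mid X$, also $X/p$. Thus $\eta_+/\eta_-$ is the product of $w_d$
over the ends. To a node $d=2n+1$ attach integers $j\in[0,n]$, $c$ and
$\Delta_d$ by
$$|hd-X|=(j+\tfrac12)(p-1),\qquad c=\lf j/h\rf,\qquad
\Delta_d=j+v\Bigl(\frac{(n+j)!}{(n-j)!}\Bigr)-2F(c).$$
Write $\eta_x^d$ for $\eta_x$ with its factor $w_d^{\pm1}$ removed.

\begin{lem}\label{dual}
If $d<x<hd$ and $x$ is not a breakpoint, then
$v(\eta^d_x(d))+v(\eta^d_{2hd-x}(d))=d-1$. For a right node,
$v(\eta_+^d(d))=n-\Delta_d$. For a left node, $v(\eta_-^d(d))=n+\Delta_d$.
\end{lem}

\begin{proof}
Suppose $j$ elements of $\D$ and $c$ centres lie strictly between $x$ and
$hd$. Then $d+(p-1)i$ is a zero of $\eta_x$ for $-c\le i\le n-j$, and a pole
for $-\lf(n+j)/p\rf\le i<-c$. It is a zero of $\eta_{2hd-x}$ for $c<i\le n+j$,
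and a pole for $-\lf(n-j)/p\rf\le i\le c$. So the two valuations are
$F(n-j)+2F(c)-v((n+j)!)$ and $F(n+j)-2F(c)-v((n-j)!)$.
\end{proof}

\begin{lem}\label{ineq}
For a node with $j\ge1$, put $M_d=1+\max\{v(l):n-j<l\le n+j\}$.
\begin{enumerate}
\item $\Delta_d\ge j-c$. So $\Delta_d\ge0$, with equality exactly when $j=0$.
\item If $d$ is a right node and $d'$ a left node, then
$\Delta_d+\Delta_{d'}\ge2V(d,d')-[p\mid X]$.
\item $\Delta_d\ge M_d$, unless $p=3$ and $j=2$, when $\Delta_d\ge M_d-1$.
\item If $d'\ne d$ has a breakpoint strictly between $X$ and $2hd-X$, then
$j\ge1$ and $V(d,d')\le M_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $2j\ge pc+c$, we have
$v((n+j)!/(n-j)!)\ge v((2j)!)\ge F(c)+v(c!)=2F(c)-c$.

(2) Let $d-d'=(p-1)i$. Then $j+j'=hi-1$ and $c+c'=i-1$, so
$\Delta_d+\Delta_{d'}\ge(h-1)i$. This is at least $2+2v(i)$, except that it is
one short when $p=3$ and $i\in\{1,3\}$. In that case one of $j,j'$, say $j$,
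is $1$, $3$ or $5$. For $j=3,5$, inequality (1) is strict, because $v(6!)=2$
and $v(10!)=4$. For $j=1$ we have $X=2d\pm3$. If $3\nmid X$, then
$3\mid n(n+1)$ and (1) is again strict.

(3) Remove an integer of largest valuation from $2j$ consecutive integers.
The rest have total valuation at least $v((2j)!)-\lf\log_p2j\rf$. Hence
$\Delta_d-M_d\ge j-c-1-\lf\log_p2j\rf$. For $j\ge3$ this is nonnegative,
because $j-c\ge\lceil j/2\rceil$. For $j=1,2$, evaluate it.

(4) The elements of $\D$ in that interval are $d+(p-1)l$ with
$n-j<l\le n+j$. If $d'$ is such an element, $V(d,d')=1+v(l)$. If $pd'$ is,
$V(d,d')=v(2n+1-l)$. If $hd'$ lies in the interval, $|d-d'|\le(p-1)c$, and
$c<2j$. Each case gives $V(d,d')\le M_d$.
\end{proof}

For a disc $\zeta$ define the integers
$$e=v_\zeta(\eta_+/\eta_-),\qquad
a=\max_{d\text{ right}}(V(\zeta,d)-\Delta_d)_+,\qquad
b=\max_{d\text{ left}}(V(\zeta,d)-\Delta_d)_+,$$
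an empty maximum being zero. None of them decreases on passing to a child.
Call $\zeta$ \emph{admissible} for $X$ if $a+b\le e$, and \emph{strict} if
$a+b<e$. For admissible $\zeta$, put
$$I_X(\zeta)=[\,v_\zeta(\eta_-)+b,\ v_\zeta(\eta_+)-a\,].$$

\begin{prop}\label{cone}
If $a$ or $b$ is positive, it is attained by a node with $j=0$ or with
$V(\zeta,d)>M_d$. If $X$ is a vertex of $\hat G_\zeta$, then $\zeta$ is strict
and both slopes at $X$ lie in $I_X(\zeta)$.
\end{prop}

\begin{proof}
Suppose $a>0$, and take a node $d$ attaining it with $j$ least. If $j\ge1$ and
$V(\zeta,d)\le M_d$, Lemma \ref{ineq}(3) forces $p=3$, $j=2$, $a=1$. But then
$d-2$ is a right node with $j=0$, and it also attains $a$. The same argument,
with $d+2$, applies to $b$.

For this $d$, Lemma \ref{ineq}(4) gives $V(\zeta,d')=V(d,d')$ for every other
$d'$ with a breakpoint in $(X,2hd-X)$. So
$v_\zeta(\eta_x^d)-v(\eta_x^d(d))$ is constant on that interval. By Lemma
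\ref{dual}, the mean of $G'_\zeta$ there is
$v_\zeta(\eta_+)-V(\zeta,d)+\Delta_d=v_\zeta(\eta_+)-a$. If $X$ is a vertex,
the slope to its right is at most this number. That bound is clear when
$a=0$. Symmetrically, the slope to its left is at least $v_\zeta(\eta_-)+b$.
\end{proof}

\begin{lem}\label{tree}
The root is admissible, and so is the parent of an admissible disc and each
child of a strict disc. The strict discs form a connected subtree which
includes all small discs about $X$. For those discs,
$I_X=[\lambda_0,(X-1)/2]$ with $\lambda_0$ fixed.
\end{lem}

\begin{proof}
Suppose $\zeta$ has depth $\nu$ and contains an end. Then
$e\ge\nu+[p\mid X]$ and $a,b\le\nu$. If $a$ and $b$ are both positive,
attained at $d$ and $d'$, then Lemma \ref{ineq}(2) gives
$$a+b\le\nu+V(d,d')-\Delta_d-\Delta_{d'}\le\nu-1+[p\mid X].$$
So $\zeta$ is admissible. It fails to be strict exactly when $p\nmid X$ and
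$\zeta$ contains a node with $j=0$. Such a node is not $X$, since $X\ge3$.
Hence the strict discs containing an end form a connected subtree, which
includes the small discs about $X$.

If $\zeta$ contains no end, its parent has the same $e$. So the parent is
admissible or strict whenever $\zeta$ is. This proves connectedness.

From a disc of depth $\nu$ to a child, $a$ and $b$ each grow by at most one.
If both grew, there would be opposite nodes with $\Delta_d,\Delta_{d'}\le\nu$
and $V(d,d')>\nu$, against Lemma \ref{ineq}(2). So children of strict discs
are admissible. Finally, on small discs about $X$ we have $a=\nu-\Delta_X$,
and Lemma \ref{dual} gives the upper end of $I_X$.
\end{proof}

\section{Bounding minors in all weights}

\subsection{The matrix $J$}

Let $K=GL_2(\Z_p)$, with elements
$g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$. Let $\Iw$
be the subgroup where $p\mid g_3$, and
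$\tau=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. Matrices act on
the space $V_r$ of forms of degree $r$ over $E$ by $(gf)(x,y)=f((x,y)g)$. For
$r+1\in\D$ and $0\le n\le r$, put
$$e_n=p^{-n/2}x^ny^{r-n},\qquad e_n'=\tau e_n=p^{r/2}e_{r-n}.$$
These span $\Iw$-stable lattices $\cL$ and $\cL'$. The reduction of $\cL$ is the
direct sum of the characters $\chi_n(g)=g_1^ng_4^{k-2-n}$. That of $\cL'$ is the
sum of their conjugates $\chi'_n$ by $\tau$. The coefficient of $e_n$ in
$ge'_m$ is
\begin{equation}\label{entry}
c_{nm}(g)=p^{(n+m)/2}\cdot\bigl(\text{coefficient of $u^n$ in }
(g_3+g_1u)^{r-m}(g_4+g_2u)^m\bigr).
\end{equation}
For $g\notin\Iw$ this is an analytic function of $z=r+1$ on $\zeta_1$, defined
for all $n,m\ge0$. Here the Teichm\"uller part of $g_3^r$ keeps the exponent
$k-2$.

Let $H$ be a finitely generated projective $\cO[[K]]$-module. Over $\Iw$, it is
a direct sum of modules induced from characters of the diagonal torsion
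subgroup. Fix a generator of each. The space $\Hom_\Iw(H,V_r)$ then has a
basis of maps which send one generator to an $e_n$ of the same character and
kill the others. Call $n$ the \emph{degree} of such a map. The $e'_n$ give a
second, primed, basis. Define
$$J\phi=\sum_{g\in(K\setminus\Iw)/\Iw}g\phi g^{-1}.$$
The matrix of $J$ from the primed basis to the unprimed one has entries
$\int c_{nm}$, for integral measures on $K\setminus\Iw$ which depend only on the
two generators involved. Allowing all degrees gives an infinite matrix $J(z)$.
Its entries in a column of degree $m$ have $v_{\zeta_1}\ge m/2$, because
$v(n!)\le n/2$. Put
$$\Phi(\zeta,\lambda)=\max\{y\lambda-v_\zeta(\delta):\ \delta\text{ a minor of
$J$ of size }y\ge0\}.$$

Write $X\in\D$ as $(p+1)n+j$ with $1\le j\le p$, and put
$\sigma_X=\Sym^{j-1}\otimes\det^n$. The $\sigma_X$, for $X$ modulo $p^2-1$, are
the distinct irreducible representations of $GL_2(\F_p)$ with the relevant
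central character. The representation $\Ind\chi_n=\Ind_\Iw^K\chi_n$ has
submodule $\sigma_X$ and quotient $\sigma_{pX}$. For $\Ind\chi'_n$ the order is
reversed. These extensions split only for $j\in\{1,p\}$.

For the rest of this section, $H$ is the projective envelope $P_\sigma$ of one
such $\sigma=\Sym^\alpha\otimes\det^\beta$. The measures may be taken
$\Z_p$-valued. Each basis has one vector of degree $n$ if $\sigma$ occurs in
$\Ind\chi_n$, and none otherwise. So the degrees $n_1<n_2<\cdots$ are the
$n\equiv\beta$ or $\alpha+\beta\pmod{p-1}$. As $\alpha$ is even,
$2\le n_{i+1}-n_i\le p-1$. Let $L(n)$ count the degrees less than $n$.

Let $D(x)$ be the piecewise linear interpolation of the values
$$D((p+1)n)=L(n),\qquad D(X)=L(\lf X/(p+1)\rf)+[\sigma\cong\sigma_X]\quad(X\in\D).$$
The filtration by powers of $\vartheta=x^py-xy^p$ shows that $D(X)$ is the
multiplicity of $\sigma$ in $\Sym^{X-1}$, which is $\dim\Hom_K(H,V_{X-1})$. For
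$d\in\D$, the representations $\Ind\chi_n$ and $\Ind\chi_{d-1-n}$ have the same
constituents, and $\sigma_{(p+1)d-X}=\sigma_{pX}$. Hence
\begin{equation}\label{sym}
D(x)+D((p+1)d-x)=L(d)\qquad(0\le x\le(p+1)d).
\end{equation}
For $x$ in $\D$ or a multiple of $p+1$, put
$$g_x=\prod_{d<x<hd}w_d^{D(x)-D(d)}\prod_{hd<x<pd}w_d^{D(pd)-D(x)}.$$
Equation (\ref{sym}) and the identity $\sum_\sigma\dim\sigma\cdot D(x)=x$ give
\begin{equation}\label{int}
v_\zeta(g_x)=\int_0^xv_\zeta(\eta_y)\,dD(y),\qquad
\sum_\sigma\dim\sigma\cdot v_\zeta(g_x)=G_\zeta(x).
\end{equation}

\begin{lem}\label{classical}
Let $d\in\D$. The matrix $J(d)$ maps the span of the $L(d)$ vectors of degree
less than $d$ to the corresponding span. There it is a matrix of rank $D(d)$
minus $p^{(d-1)/2}$ times the antidiagonal permutation matrix. Its other
columns have valuation at least $d/2$.
\end{lem}

\begin{proof}
The span is $\Hom_\Iw(H,V_{d-1})$, on which $J+1$ is $p+1$ times a projector
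onto $\Hom_K(H,V_{d-1})$. The matrix of the identity map is given by
$e'_n=p^{r/2}e_{r-n}$. The last statement follows from (\ref{entry}).
\end{proof}

\subsection{The unit disc}

Put $\ell(n)=n-\lf n/p\rf$ and $\Lambda_y=\ell(n_1)+\dots+\ell(n_y)$. Let $t_i$ be
the integral of $\deg\eta_x\,dD(x)$ over $[(p+1)n_i,(p+1)(n_i+1)]$. The function
$D$ is constant between these intervals.

\begin{lem}\label{degrees}
\begin{enumerate}
\item $t_1+\dots+t_y=\Lambda_y+\epsilon_y$ with $\epsilon_y\in\{0,1\}$. If
$\epsilon_y=1$, then $\lf n_y/p\rf=\lf n_{y+1}/p\rf$ and
$t_{y+1}-t_y=n_{y+1}-n_y-2$.
\item The $t_i$ are nondecreasing, and
$\sum_i(\lambda-t_i)_+=D(X)\lambda-\deg g_X$ for $\lambda\in I_X(\zeta_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2n+\delta$ be the least element of $\D$ above $2n$. Then $\eta_{(p+1)n}$ has
$n$ zeros, and its poles are the $2n+\delta-(p-1)i$ with $0<pi\le n+\delta$. So
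its degree is $n-\lf(n+\delta)/p\rf$.

Suppose $0<\alpha<p-1$. If $\sigma$ is the submodule of $\Ind\chi_n$, then
$t=\deg\eta_{(p+1)n}=n-\lf(n+\alpha+1)/p\rf$. If $\sigma$ is the quotient of
$\Ind\chi_{n'}$, the next degree is $n=n'+p-1-\alpha$, and
$t=\deg\eta_{(p+1)(n'+1)}$. The two values for such a pair $n'<n$ are
$$n'+1-\lf n/p\rf,\qquad n-1-\lf n'/p\rf,$$
with sum $\ell(n')+\ell(n)$. An unpaired first degree has $t=n=\ell(n)$. This
gives (1).

Suppose $\alpha\in\{0,p-1\}$, and let $n$ be a degree. Then $\D$ cuts
$[(p+1)n,(p+1)(n+1)]$ into pieces of lengths $1,p-1,1$. The means of
$\deg\eta_x$ on them are
\begin{equation}\label{three}
\ell(n)-[p\mid n+1],\qquad \ell(n),\qquad \ell(n)+[p\mid n].
\end{equation}
The changes in $D$ are $0,1,0$ for $\alpha=p-1$, and $1,-1,1$ for $\alpha=0$.
So $t=\ell(n)$ in the first case and $t=\ell(n)+[p\mid n]-[p\mid n+1]$ in the
second. Degrees step by $p-1$ and $n_1\le p-2$, so (1) follows.

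For (2), let $f(x)$ be the mean of $\deg\eta$ over the interval between
consecutive elements of $\D$ which contains $x$, and zero for $x<\min\D$. By
Lemma \ref{ineq}(1), the ends of $I_X(\zeta_1)$ are the values of $f$ on the two
sides of $X$. So $f$ is nondecreasing, by Lemma \ref{tree}. On each such
interval $\deg\eta$ is constant or $D$ is linear. Therefore
$$D(X)\lambda-\deg g_X=\int_0^X(\lambda-f)\,dD=\int_0^\infty(\lambda-f)_+\,dD.$$
The interval belonging to $n_i$ contributes $(\lambda-t_i)_+$, and $t_i$ is a
value of $f$ on it. For $\alpha=0$, this holds because the middle number in
(\ref{three}) equals one of the outer ones.
\end{proof}

\begin{prop}\label{top}
Put $\Sigma=t_1+\dots+t_y$. Every minor of $J$ of size $y$ has
$v_{\zeta_1}\ge\Sigma$. The inequality is strict if $t_y<t_{y+1}$ and the columns
are not the first $y$. The upper left minor, divided by $p^\Sigma$, reduces to
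a polynomial in $z$ of degree at most $\Sigma$.
\end{prop}

\begin{proof}
Expanding $(g_3+g_1u+g_4u'+g_2uu')^r$ in two ways gives
$$c_{nm}(g)=p^{(n+m)/2}\binom rn\binom rm^{-1}\frac1{m!}\,
\partial_u^m\bigl((g_3+g_4u)^r\varphi^n\bigr)\Big|_{u=0},
\qquad\varphi=\frac{g_1+g_2u}{g_3+g_4u}.$$
Put $n^*=\lf n/p\rf$. Replace $\varphi^n$ by
$\varphi^{n-pn^*}(\varphi^p-\varphi)^{n^*}$, and call the resulting matrix
$\tilde J$. This adds to row $n$ the rows $l=n-i(p-1)$, $1\le i\le n^*$, with
multipliers $\pm p^{(n-l)/2}\binom{n^*}i\binom rn/\binom rl$. These are integral on
$\zeta_1$, because
$$v(n!/l!)\le v(n!/(n-pi)!)-v(i!)=i+v\tbinom{n^*}{i}.$$
So it suffices to treat $\tilde J$.

Since $\varphi^p-\varphi$ lies in the ideal $(p,u)$, the $i$-th derivative of
$\varphi^{n-pn^*}(\varphi^p-\varphi)^{n^*}/n^*!$ at zero lies in $\Z_p$. It is
divisible by $p$ if $i<n^*$, and by $p^2$ if $i<n^*-1$. By Leibniz's rule,
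$$\tilde J_{nm}=p^{(n+m)/2}\binom rn\binom rm^{-1}\frac{n^*!}{m!}\,Y_{nm},
\qquad Y_{nm}\in\Z_p\langle z\rangle,$$
where $Y_{nm}$ has degree at most $m-n^*$ modulo $p$, and at most $m-n^*+1$
modulo $p^2$. Thus $v_{\zeta_1}(\tilde J_{nm})\ge(n/2-n^*)+m/2$. The quantity
$n/2-n^*$ is nondecreasing along the degrees. So every minor of size $y$ has
valuation at least $\Lambda_y$. It gains at least $(n_{y+1}-n_y)/2\ge1$ if its
columns are not the first $y$. When $\epsilon_y=1$, the same is true for rows.
By Lemma \ref{degrees}(1), only the upper left minor $\delta$ remains.

The series $\delta/p^{\Lambda_y}$ has degree at most $\Lambda_y$ modulo $p$, and at
most $\Lambda_y+1$ modulo $p^2$. We must show that it vanishes modulo $p$ when
$\epsilon_y=1$. Let $n=n_y+1$ and $x=(p+1)n$, so that $y=L(n)=D(x)$. If
$d<x<pd$, then $d>n$. By Lemma \ref{classical}, the upper left block of $J(d)$
has corank at least $y-D(d)-(2y-L(d))_+$. By (\ref{sym}),
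$2y-L(d)=L(n)-L(d-n)$, and this bound is the exponent of $w_d$ in $g_x$. So
$\delta$ has at least $\deg g_x=\Lambda_y+1$ zeros in the unit disc. Weierstrass
preparation finishes the proof.
\end{proof}

\subsection{Comparing a disc with its children}

\begin{lem}\label{key}
Let $\zeta$ be a child of $\zeta'$. Let $\eta\in E(z)$ have only simple zeros and
poles, all in $\D$. Put
$$\gamma_d=\tfrac{d-1}2-v((\eta/w_d)(d))\ \text{ at a zero},\qquad
\gamma_d=v((\eta w_d)(d))-\tfrac{d-1}2\ \text{ at a pole}.$$
Suppose that the zeros and poles in $\zeta'$ satisfy $\gamma_d\ge V(\zeta,d)$, and
$\gamma_d+\gamma_{d'}>2V(d,d')$ whenever $d$ is a zero and $d'$ a pole. Let
$\psi=\prod_{\rm zeros}w_d^{D(d)}\prod_{\rm poles}w_d^{-D(pd)}$. Then
$$\Phi(\zeta,v_\zeta(\eta))-v_\zeta(\psi)\le
\Phi(\zeta',v_{\zeta'}(\eta))-v_{\zeta'}(\psi).$$
\end{lem}

\begin{proof}
We may truncate $J$ at a large degree, and we consider only zeros and poles in
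$\zeta'$. Let $\mathcal E_d$ be the kernel of the matrix of rank $D(d)$ in Lemma
\ref{classical}. It has dimension $L(d)-D(d)=D(pd)$, and on it $J(d)$ raises
valuations by exactly $(d-1)/2$. Adjoining the vectors of degree at least $d$
gives a space $\mathcal K_d$ of codimension $D(d)$, on which $J(d)$ raises
valuations by at least $(d-1)/2$.

Consider pairs $(f,Jf/\eta)$, where $f$ is a meromorphic vector on $\zeta'$. We
require that $f$ have at most simple poles, at the poles $d$ of $\eta$, with
residues in $\mathcal E_d$, and that $f(d)\in\mathcal K_d$ at the zeros of $\eta$.
Then $Jf/\eta$ has at most simple poles, at the zeros of $\eta$.

\smallskip\noindent\textbf{Claim.} A pair with $v_{\zeta'}\ge0$ has $v_\zeta\ge0$.

\smallskip
Write each member as an analytic part, which is integral, plus multiples of
the $1/w_d$. Let $\xi_d$ be the valuation of the coefficient of $1/w_d$. By the
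choice of $\mathcal E_d$ and $\mathcal K_d$, it is at least $\gamma_d$ plus the
valuation of the other member at $d$. So
$$\xi_d\ge\gamma_d+\min\bigl(0,\ \min_{d'}(\xi_{d'}-V(d,d'))\bigr),$$
with $d'$ running over points of the opposite kind. Put $\rho_d=V(\zeta,d)$ and
$\xi^*_d=\xi_d-(\gamma_d+\rho_d)/2$. It suffices to show that all $\xi^*_d\ge0$.
If not, choose $d$ minimizing $\xi^*_d$, and then with $\rho_d$ least. Since
$\xi_d<\gamma_d$, some $d'$ of the opposite kind satisfies
$$\xi^*_d-\xi^*_{d'}\ge\tfrac12(\gamma_d+\gamma_{d'})-V(d,d')
+\tfrac12(\rho_{d'}-\rho_d).$$
If $\rho_{d'}\ge\rho_d$, the right side is positive. If $\rho_{d'}<\rho_d$, then
$V(d,d')=\rho_{d'}$, and the right side is
$\frac12(\gamma_d-\rho_d+\gamma_{d'}-\rho_{d'})\ge0$. Both contradict the choice of
$d$. The claim is proved.

\smallskip
After clearing denominators, the integral pairs reduce to a submodule of a
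finite free module over a polynomial ring in one variable over $\F$. Lift a
basis of this submodule. By completeness the lifts form a basis of the module
of pairs. They are the columns of a matrix with blocks $Z$ and $JZ/\eta$, whose
maximal minors have least valuation zero at $\zeta'$. By the claim, these
minors are integral at $\zeta$. Up to sign they are the products
$\det Z\cdot\eta^{-y}\delta$, with $\delta$ a minor of $J$ of size $y$. Finally,
$\det Z$ is $\psi$ times a unit on $\zeta'$, and a unit has the same valuation
at $\zeta$ and $\zeta'$.
\end{proof}

\begin{thm}\label{hodge}
If $\zeta$ is admissible for $X$ and $\lambda\in I_X(\zeta)$, then
$\Phi(\zeta,\lambda)\le D(X)\lambda-v_\zeta(g_X)$.
\end{thm}

\begin{proof}
For the root, use Proposition \ref{top} and Lemma \ref{degrees}(2). Otherwise
let $\zeta'$ be the parent of $\zeta$, and argue by induction. As $\Phi$ is convex
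in $\lambda$, we may take $\lambda\in\Z$. Put $a_1=v_\zeta(\eta_+)-\lambda$ and
$b_1=\lambda-v_\zeta(\eta_-)$. Since $\zeta'$ is admissible, there are integers
$$a(\zeta')\le a_2\le a_1,\qquad b(\zeta')\le b_2\le b_1,\qquad a_2+b_2=e(\zeta').$$
The disc $\zeta$ contains $e(\zeta)-e(\zeta')$ ends. Multiply $\eta_-$ by $w_d$ for
$b_1-b_2$ of them, and by a power of $p$, to get $\eta$ with
$v_\zeta(\eta)=\lambda$. The polynomials $\eta_+/\eta$ and $\eta/\eta_-$ have
valuations $a_1,b_1$ at $\zeta$, and $a_2,b_2$ at $\zeta'$. In particular
$v_{\zeta'}(\eta)\in I_X(\zeta')$.

At a zero $d\in\zeta'$ of $\eta$, Lemma \ref{dual} gives
$\gamma_d=\Delta_d+v((\eta_+/\eta)(d))$. This is at least $\Delta_d+a_2$, and at
least $\Delta_d+a_1$ if $d\in\zeta$. So $\gamma_d\ge V(\zeta,d)$. The same holds at
poles, with $b_2$ and $b_1$. For a zero and a pole, Lemma \ref{ineq}(2) gives
$$\gamma_d+\gamma_{d'}\ge\Delta_d+\Delta_{d'}+e(\zeta')>2V(d,d').$$
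Now apply Lemma \ref{key}, in which $\psi$ is a constant times $\eta^{D(X)}/g_X$.
\end{proof}

\section{Deciding where $\N_k$ meets its lower bound}

\subsection{Reduction to the weight $X+1$}

Let $H$ again be any finitely generated projective module, and put
$M(\cdot)=\Hom_K(H,\cdot)$. Decompose $H$ into modules $P_\sigma$, and choose the
generators accordingly. Then $J$ is block diagonal. Define $D$ by adding, and
$g_X$ by multiplying, over the blocks. Theorem \ref{hodge} remains true.

Let $W$ be a matrix over $\cO\langle z\rangle$ from the unprimed basis to the
primed one. Assume that each row tends to zero, and that the reduction $\bar W$
is independent of $z$, preserves degrees, and is invertible. Then
$C(z,t)=\det(1-tJW)$ is defined, and the Cauchy--Binet formula writes its
$y$-th coefficient as an integral combination of minors of $J$ of size $y$.
Fix $X=(p+1)n+j\ge3$ in $\D$, with $1\le j\le p$. Let $f_X(z)$ be the coefficient
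of $t^{D(X)}$ in $C$, divided by $g_X$.

\begin{prop}\label{const}
The value $f_X(X)$ is integral. On every strict disc, and on every circle
between two adjacent strict discs, $f_X-f_X(X)$ has positive Gauss valuation.
\end{prop}

\begin{proof}
The poles of $f_X$ are integers, and $v_\zeta(f_X)\ge0$ for admissible $\zeta$.
So on the open annulus between adjacent admissible discs, $f_X$ is a Laurent
series bounded by one. Its constant term gives its reduction on the circles
inside the annulus. The same term gives the value, in the direction of the
annulus, of its reduction at either end.

Let $\zeta$ be strict. The reduction of $f_X$ at $\zeta$ is a rational function.
Its poles can lie only in the directions of the children and at infinity. By
Lemma \ref{tree} it has none, except perhaps at infinity when $\zeta=\zeta_1$.

Suppose $\zeta_1$ is strict. In each block, Lemma \ref{degrees}(2) gives
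$t_y<t_{y+1}$ and $\deg g_X=t_1+\dots+t_y$ for $y=D(X)$. Take $\lambda$ interior to
$I_X$ in Theorem \ref{hodge}. A minor which survives in the reduction then has
size $D(X)$ in each block. By Proposition \ref{top} it uses the first columns.
As $\bar W$ preserves degrees, it uses the first rows. The degree bound in
Proposition \ref{top} now excludes a pole at infinity.

So the reduction is constant at each strict disc. The constants agree because
the strict discs are connected, and they include the small discs about $X$.
\end{proof}

\begin{prop}\label{unit}
The value $f_X(X)$ is a unit if and only if the following composite is
bijective:
\begin{equation}\label{comp}
M(\sigma_X)\longrightarrow M(\Ind\chi_n)\xrightarrow{\ \bar W\ }
M(\Ind\chi'_n)\longrightarrow M(\sigma_X).
\end{equation}
\end{prop}

\begin{proof}
Put $z=X$ and $r=X-1$. Let $J_0$ be the matrix of rank $D(X)$ in Lemma
\ref{classical}, extended by zero. The entries of $J-J_0$ have valuation at
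least $r/2$. By Theorem \ref{hodge} with $\lambda=\lambda_0<r/2$, corresponding
minors of size $D(X)$ of $J$ and $J_0$ differ by terms of valuation greater than
$v(g_X(X))$. So we may replace $J$ by $J_0$.

Let $A=\bigcap g\cL$ and $B=\sum g\cL'$, over $g\in K/\Iw$. Then $B\subset A$, and
$J_0$ is obtained by applying $M$ to
$$\Ind\cL'\twoheadrightarrow B\subset A\hookrightarrow\Ind\cL .$$
The last map has torsion free cokernel. Let $(A:B)$ denote the valuation of the
determinant of an inclusion. Then $(M(A):M(B))$ is the least valuation of a
minor of $J_0$ of size $D(X)$, so it is at least $v(g_X(X))$. Summing over the
$P_\sigma$ with (\ref{int}) gives $(A:B)\ge G^*$, where
$$G^*=(p-1)\sum_{i\ge1}(1+v(i))\min(i,X-pi)_+$$
is the value of $G_\zeta(X)$ on small discs about $X$. We show that equality holds.

Under $x=p^{1/2}u$, $y=1$, the form $p^{-1/2}g\vartheta$ reduces to $-\det(g)u$. So
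the forms $p^{-l/2}\vartheta^lf$, with $f$ integral, lie in $A$. Their reductions
fill $\Ind\chi_l$ for $l<n$, and the submodule $\sigma_X$ of $\Ind\chi_n$ for $l=n$.
These have total dimension $X$. Hence the forms span $A$, and
\begin{equation}\label{abar}
\bar A=\bigoplus_{l<n}\Ind\chi_l\oplus\sigma_X.
\end{equation}
Put $i'=\lf i/(p+1)\rf$. Relative to the monomials, a basis of $A$ has
determinant of valuation $-\frac12\sum_{i<X}i'$.

The invariant pairing on $V_r$ has
$\langle x^iy^{r-i},x^{r-i}y^i\rangle=\pm\binom ri^{-1}$. Under it, the coefficient
of $ge_l$ corresponds to a unit times $\binom rlge'_l$. By (\ref{abar}), the dual
lattice of $A$ has a basis of such vectors, using all $g$ for $l<n$ and $j$ of
them for $l=n$. The corresponding $ge'_l$ span a lattice $B'\subset B$, and
$$(A:B')=\sum_{i<X}\Bigl(i'+v\tbinom ri-v\tbinom r{i'}\Bigr)
=\sum_{i<X}\bigl(F(i')+v((X-1-i')!)-2v(i!)\bigr).$$
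This sum and $G^*$ make sense for every integer $X=(p+1)n+j\ge0$, with
$0\le j\le p$, and both vanish at zero. When $X$ increases by one, $G^*$
increases by $(p-1)(v(X!)-F(n))$. The sum increases by
$$F(n)+(p-1)v(X!)-p\,v((pn+j)!)+j\,v(pn+j),$$
the last term being zero for $j=0$. These increments agree, both for $j<p$ and
for $j=p$. Therefore $(A:B')=G^*$. It follows that $B=B'$, and that
$(M(A):M(B))=v(g_X(X))$ for every $H$.

So $f_X(X)$ is a unit exactly when $\bar W$ induces a bijection
$M(\bar A)\to M(\bar B)$. Since $B=B'$, the sum of the $\Ind\chi'_l$ with $l<n$
embeds in $\bar B$. The cokernel is a quotient of $\Ind\chi'_n$ of dimension $j$,
hence is $\sigma_X$. The induced map is block triangular, and its only block
which can be singular is (\ref{comp}).
\end{proof}

\begin{cor}\label{jump}
For every disc, $\theta_X(\zeta)=(e-a-b)_+$. The Newton polygon of $C$ for
$v_\zeta$ lies on or above the polygon $\sum_X\theta_X(\zeta)(m-D(X))_+$. For a
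vertex $X$ of $\hat G_\zeta$, the two meet at $m=D(X)$ if and only if
(\ref{comp}) is bijective.
\end{cor}

\begin{proof}
For $H=P_\sigma$ and $W$ the identity matrix, (\ref{comp}) is bijective: either
$M(\sigma_X)=0$, or all three maps are isomorphisms. So equality holds in
Theorem \ref{hodge} on strict discs, for every $H$. By (\ref{int}),
$\sum_\sigma\dim\sigma\cdot\Phi=X\lambda-G_\zeta(X)$ on $I_X(\zeta)$. Proposition
\ref{cone} then shows that this sum is $\max_x(x\lambda-G_\zeta(x))$ for
$\lambda\ge0$; both are zero for $\lambda\le0$. Hence every $X$ for which $\zeta$ is
strict is a vertex, and its two slopes are the ends of $I_X(\zeta)$.

For any $H$, the convex function $\Phi$ vanishes at zero and has derivative
$D(X)$ on $I_X(\zeta)$. So it is the Legendre transform of the stated polygon,
which therefore has a vertex at $D(X)$ of height $v_\zeta(g_X)$. Now use
Propositions \ref{const} and \ref{unit}.
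\end{proof}

\subsection{Modular forms}

Let $\N_{k,\rb}$ be the Newton polygon of the $\rb$-factor of $Q_k$. Define
$$\hat\N_{k,\rb}(m)=\sum_X\theta_X\,(m-\dim S_{X+1,\rb})_+,\qquad
\hat\N_k(m)=\sum_X\theta_X\,(m-\dim S_{X+1})_+.$$

\begin{thm}\label{contact}
If $\rb$ is reducible at $p$, then $\N_{k,\rb}=\hat\N_{k,\rb}$. If $\rb$ is
irreducible at $p$, then $\N_{k,\rb}\ge\hat\N_{k,\rb}$. In that case, for a vertex
$X$ of $\hat G$, equality holds at $m=\dim S_{X+1,\rb}$ if and only if
$\rb|_{I_p}\not\cong\omega_2^X\oplus\omega_2^{pX}$.
\end{thm}

\begin{proof}
It suffices to prove the same statements for $Q_\rb$ and $v_\zeta$ on every disc,
and then shrink $\zeta$ to $k-1$.

In the irreducible case let $\Gamma=\Gamma_0(N)$ and $\mathcal C=\mathbf P^1(\Q)$. In
the reducible case let $\Gamma=\Gamma_0(4N)$, and let $\mathcal C$ be the rationals
with odd denominator. Put
$$H=\bigl(\cO[[K]]\otimes_{\Z[\Gamma]}\Div^0\mathcal C\bigr)_\rb,
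\qquad\text{so}\quad M(\cdot)=\Hom_\Gamma(\Div^0\mathcal C,\cdot)_\rb .$$
These are modular symbols, or the partial modular symbols of \cite{bd}. With
coefficients $V_r$, they consist of two copies of the cusp forms and an
Eisenstein part of bounded dimension. The latter is zero in the irreducible
case.

\smallskip\noindent\textbf{Claim 1.} $H$ is projective.

\smallskip
We show that $\Ext^1_\Gamma(\Div^0\mathcal C,\sigma)_\rb=0$ for each irreducible
$\sigma$, so that $M$ is exact. In the reducible case $\Gamma$ has no elliptic
points, and this group is $H^2$ of a compact connected surface relative to
some, but not all, of its boundary circles. So it is zero.

In the irreducible case it lies in an exact sequence between boundary
cohomology, which is Eisenstein, and $H^2(\Gamma,\sigma)$. The latter is zero if
$p\ge5$. If $p=3$, it is killed by $T_\ell$ for $\ell\equiv2\pmod3$, because
$\Gamma_0(N\ell)$ has no $3$-torsion. Some such $T_\ell$ is invertible at $\rb$.
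Indeed $\rb|_{I_3}=\omega_2^c\oplus\omega_2^{3c}$ with $c$ odd, so a generator of
tame inertia has $\omega=-1$ and nonzero trace, and Chebotarev's theorem applies.

\smallskip\noindent\textbf{Claim 2.} For a suitable $W$, the series $C$ equals
$Q_\rb^2$ in the irreducible case, and is divisible by $Q_\rb$ in the reducible case.

\smallskip
We have $\cO[[K]]\otimes_\Gamma\Div^0\mathcal C
=\cO[[\Iw]]\otimes_{\Gamma\cap\Iw}\Div^0\mathcal C$. An Atkin--Lehner matrix at $p$
lies in $\tau\Iw$ and preserves $\mathcal C$, so $\tau$ acts on $H$. Put
$W\phi=\tau\phi\tau^{-1}$. Then $JW$ is $U$ on symbols of level $\Gamma\cap\Iw$. The
entries of $W$ are integrals over $\Iw$ of the coefficients of
$$(p^{-1/2}g_3+g_1u)^m(g_4+p^{1/2}g_2u)^{r-m}.$$
Since $v(l!)<l/2$ for $l\ge1$, they define a matrix of the required kind.

At $z=d\in\D$, the matrix $JW$ is block triangular, and its block in degrees at
least $d$ is divisible by $p^d$. The Eisenstein eigenvalues of $U$ are roots of
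unity of bounded order, or multiples of $p^d$. Let $Q'$ be the series of Theorem
\ref{col} for the level of $\Gamma$. Then $C(d,t)\equiv Q'(d,t)^2P_d(t)\pmod{p^d}$,
where $P_d$ belongs to a finite set of polynomials, and is $1$ in the
irreducible case. Large $d$ are dense in $\Z_p$. So for one such $P$, the
identity $C=Q'^2P$ holds at infinitely many $z$, hence everywhere. This proves
Claim 2.

\smallskip
On forms of degree $j-1$ modulo $p$, the matrix $\tau$ sends $y^{j-1}$ to $x^{j-1}$
and kills the other monomials. So (\ref{comp}) is, up to a nonzero scalar, the
reduction of $T_p$ on the symbols of weight $j+1$ belonging to
$\rb\otimes\omega^{-n}$.

Suppose $\rb$ is irreducible at $p$. By Theorem \ref{df}, (\ref{comp}) is
nilpotent, so it is bijective exactly when $M(\sigma_X)=0$. If
$M(\sigma_X)\ne0$, then $\rb|_{I_p}\cong\omega_2^X\oplus\omega_2^{pX}$. In that case
$M(\sigma_{pX})\ne0$ as well, since otherwise all three maps in (\ref{comp}) would
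be bijective. Some $M(\sigma_X)$ is nonzero, and $\rb|_{I_p}$ determines the pair
$\{X,pX\}$ modulo $p^2-1$. Since $D(X)=2\dim S_{X+1,\rb}$, Corollary \ref{jump}
gives the theorem.

Suppose $\rb$ is reducible at $p$. Then (\ref{comp}) is bijective for every $X$,
by Theorem \ref{df} and because Eisenstein series have unit $T_p$ eigenvalues.
So if $\zeta$ is strict and $\lambda$ is interior to $I_X(\zeta)$, the term of degree
$D(X)$ strictly dominates $C$ for $v(t)=-\lambda$. This persists between adjacent
strict discs when $\lambda$ is interpolated linearly in the depth. Indeed, the
valuation of that coefficient is linear by Proposition \ref{const}, and the
others are concave. Thus $\lambda$ is never a slope of $C$, nor of its factor
$Q_\rb$. By continuity and Lemma \ref{tree}, the number of slopes of $Q_\rb$ below
$\lambda$ equals the number below $(X-1)/2$ at $z=X$.

At $z=X$, the series $C$ has $D(X)$ slopes below $(X-1)/2$. Classes new at $p$ have
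slope $(X-1)/2$, and each of the $D(X)$ eigenclasses of level $\Gamma$ gives two
slopes with sum $X$. So each eigenclass gives exactly one slope below $(X-1)/2$.
In particular this holds for the forms of level $N$. By classicality, the
number sought is $\dim S_{X+1,\rb}$. Letting $X$ run over the vertices determines
all slopes of $Q_\rb$.
\end{proof}

\begin{cor}\label{total}
We have $\N_k\ge\hat\N_k$, with equality if $p$ is regular for $N$.
\end{cor}

\begin{proof}
Merge the slopes for the different $\rb$. If some $\rb$ is irreducible at $p$, a
nonzero $M(\sigma_X)$ gives a form of level $N$ and weight at most $p+1$ whose
$T_p$ eigenvalue is not a unit.
\end{proof}

\section{Exactly fourteen triples have a sharp parabola}

\subsection{The function $T$}

Let $\|u\|$ be the distance from $u$ to $h\Z$, and put
$$R(u)=B_p(pu)-B_h(pu)+\bigl(p\|u\|^2-\|pu\|^2\bigr)/2h .$$
Let $T_0$ be the part of the sum (\ref{defT}) with $q\ge1$. Then $T-T_0$ is
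bounded, and telescoping gives
\begin{equation}\label{tele}
T(y)=\sum_{q\in p^\Z}qR(y/pq),\qquad T_0(y)=\sum_{q\ge1}qR(y/pq)+\|y\|^2/2h .
\end{equation}

\begin{lem}\label{R}
The function $R$ is even, has period $h$, and is nonnegative. For $0\le u\le1$,
it vanishes exactly when $pu\notin(h/2,3h/2)$. If $\|u\|=1+\epsilon\ge1$, then
$R(u)\ge\min(2,2p\epsilon)$, with equality when $\epsilon\le1/p$.
\end{lem}

\begin{proof}
Take $0\le u\le h/2$. Put $i=\lf u\rf$ and $x=p\{u\}-i$, so that $x\equiv pu\pmod h$
and $-i\le x<p$. We have
$$B_h(x)+\|x\|^2/2h=B_{2h}(\|x\|),\qquad pu^2+x^2=2h(i^2+p\{u\}^2).$$
So $R(u)=i^2+i+2x$ if $x\le0$, and $R(u)=i^2+i+B_{2h}(x)-B_{2h}(\|x\|)$ if $x\ge0$.
The assertions follow.
\end{proof}

\begin{lem}\label{T}
We have $T\ge0$, with equality exactly on $p^\Z$. For each $c>0$, we have
$T(y)\ge c\log_py-O(1)$ for those $y\ge1$ at distance at least $c$ from $p^\Z$.
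\end{lem}

\begin{proof}
Since $p\equiv-1\pmod h$, every term of $T(1)$ in (\ref{tele}) vanishes. Let
$1<y<p$. If $R(y/p)=0$, then $\|y\|$ is $y$ or $p+1-y$, so $\|y\|>1$ and $R(y)>0$.
Hence $T(y)>0$.

Now compare $y=1+\epsilon$ with $y=1$ in (\ref{defT}). The terms with $q\ge1$ or
$q\le|\epsilon|$ change by $O(|\epsilon|)$ in all. A term with $|\epsilon|<q=p^{-i}<1$
changes by $|\epsilon|-(-1)^i(1-2/h)\epsilon+O(\epsilon^2/q)$. So
$$T(1+\epsilon)=|\epsilon|\log_p(1/|\epsilon|)+O(|\epsilon|).$$
With $T(py)=pT(y)$, this gives the bound when $y/p^i$ is near $1$ for some $i$.
For other $y$, continuity bounds $T(y)/y$ below by a positive constant.
\end{proof}

\subsection{All weights}

Put $X_l=k-1+(p-1)l$ and $m_l=\dim S_{k+(p-1)l}$. For $l\ge1$ put
$v^*(l)=[h\nmid l]\,v(l)$.

\begin{lem}\label{per}
For large $l$, the difference $\theta_{X_l}-v^*(l)-v^*(l-k+1)$ is periodic in $l$.
\end{lem}

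\begin{proof}
Use Corollary \ref{jump} on small discs about $k-1$. We have
$V(k-1,X_t)=1+v(t)$ and $pX_t=X_{pt+k-1}$. So $e=1+v(l)+v(l-k+1)$. A node $X_t$ has
$$j+\tfrac12=\bigl|ht+\tfrac{k-1}2-l\bigr|,\qquad n=\tfrac{k-2}2+\tfrac{p-1}2t.$$
Put $j_0=(|k-1|-1)/2$. If $j>j_0$, then $(p-1)t/2$ lies in $(n-j,n+j]$, so
$1+v(t)\le M_{X_t}$. By Proposition \ref{cone}, only nodes with $j\le j_0$ are
needed to compute $a$ and $b$.

Regard $l$ as a point of the compact ring $\Z/h\times\Z_p$. For $j\le j_0$, the
quantity $(1+v(t)-\Delta_{X_t})_+$ is locally constant except where $t=0$. Near
such a point $\Delta_{X_t}$ is finite and constant. These points are the integers
$l_0$ between $0$ and $k-1$ inclusive, with one node for each. Near $l_0$, the sum
$a+b$ is $v(l-l_0)$ plus a constant. So $(e-a-b)_+$ is zero near $l_0$ if
$l_0\ne0,k-1$. It is constant near $l_0$ if $l_0\in\{0,k-1\}$, and there
$v^*(l-l_0)=0$.

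At the other points where $e$ is unbounded, $a$ and $b$ are locally constant, and
the unbounded term of $e$ is $v^*(l)$ or $v^*(l-k+1)$. Thus the difference extends
to a locally constant function on $\Z/h\times\Z_p$.
\end{proof}

\begin{prop}\label{shape}
There is a rational $b$ such that (\ref{main}) holds with $\hat\N_k$ in place of
$\N_k$. When $m-sp^i$ is bounded,
\begin{equation}\label{vee}
\hat\N_k(m)=\Pi(m)+\frac i2\bigl(|m-m_{p^i}|+|m-m_{p^i+k-1}|\bigr)+O(1).
\end{equation}
\end{prop}

\begin{proof}
Since $12\mid(p-1)hp$, the dimension formula shows that $m_l-sl$ has period $hp$
for large $l$. A sum of $(m-m_l)_+$ over an arithmetic progression is a rational
quadratic polynomial plus $O(1)$. By Lemma \ref{per}, $\hat\N_k$ is such a function
plus
$$\sum_{l\ge1}v^*(l)\,(m-sl-P(l))_+$$
summed over two functions $P$ of period $hp$. They are given for large $l$ by
$m_l-sl$ and $m_{l+k-1}-sl$.

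Write $v^*(l)=\sum_q[q\mid l,\ h\nmid l]$, over $q=p,p^2,\dots$. From
$\sum_{u\ge1}(y-Qu)_+=y^2/2Q-y/2+B_Q(y)/2$ and
$\sum_{q\ge p}(B_q-B_{hq})(y)=T(y)-y+O(1)$, we get
\begin{equation}\label{s1}
\sum_{l<y}v^*(l)(y-l)=\frac{y^2}{2(p+1)}-\frac y2+\frac12T(y)+O(1).
\end{equation}
For any $P$ of period $hp$, the sum $\Sigma_P=\sum_{u=1}^{h-1}P(qu)$ does not depend
on $q$. Put $c_P=\Sigma_P/(h(p-1))$. Then
\begin{equation}\label{s2}
\sum_{l<y}v^*(l)P(l)=c_Py+O(\log y),\qquad
\sum_{l<p^i}v^*(l)P(l)=c_Pp^i-\frac i2P(p^i)+O(1).
\end{equation}
For the second formula, note that $p^i/q$ is alternately $1$ and $-1$ modulo $h$.
So the contribution of $q\le p^i$ is alternately $(p^i/q-1)\Sigma_P/h$ and
$(p^i/q+1)\Sigma_P/h-P(p^i)$.

Taking $y=m/s$, each of the two sums is
$$\frac{m^2}{2(p+1)s}-\frac m2-\frac{c_Pm}s+\frac s2T(m/s)+O(\log m).$$
Now let $m=sp^i+t$ with $t$ bounded. The function $v^*$ is bounded near $p^i$,
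except at $p^i$ itself. Apply (\ref{s1}) with $y=p^i$, and (\ref{s2}) to $t-P$.
Then add the term $i\,(t-P(p^i))_+$ for $l=p^i$. As $c_1=1/(p+1)$, the result is the
same polynomial plus $\frac i2|t-P(p^i)|+O(1)$.

It remains to find the quadratic coefficient. As a function of $d$, the tent
$\min(x-d,pd-x)_+$ has area $(p-1)^2x^2/(2p(p+1))$. The mean of $V(k-1,d)$ on $\D$ is
$p/(p-1)$. So $G(x)\sim x^2/(2(p+1))$, and $\hat G$ has slope asymptotic to
$x/(p+1)$. Since $\dim S_{X+1}\sim\mu X/12$, the coefficient is $6/((p+1)\mu)$.
\end{proof}

\begin{thm}\label{asym}
For every odd prime $p$, level $N$ prime to $p$, and even integer $k$,
$$\N_k(m)=\frac{6m^2}{(p+1)\mu}+bm+s\,T(m/s)+O(\log m).$$
\end{thm}

\begin{proof}
We must show that $\N_k-\hat\N_k=O(\log m)$. By Lemma \ref{per}, $X_l$ is a vertex of
$\hat G$ if $l\equiv\pm1\pmod{p+1}$ and $l$ is divisible by a fixed large power of
$p$. For a given $\rb$, Theorem \ref{contact} excludes contact for at most two
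classes of $l$ modulo $p+1$. They have the form $l_0$ and $k-1-l_0$, so they have
opposite parity. Hence $\N_{k,\rb}$ meets $\hat\N_{k,\rb}$ for all large $l$ in some
arithmetic progression.

Between consecutive contacts in this progression, the two polygons have
boundedly many slopes, with equal sums. By Lemma \ref{per}, these slopes lie in an
interval of length $O(\log l)$. So the Legendre transforms
$\sum(\lambda-\text{slope})_+$ of the two polygons differ by $O(\log\lambda)$.
Legendre transforms add over $\rb$, and the $m$-th slope of $\N_k$ is $O(m)$.
Transforming back gives the bound.
\end{proof}

The next corollary replaces the secant polygon of \cite{sm}, whose distance from
the lower bound grows quadratically, by a parabola at linear distance.

\begin{cor}
Let $c^*=\max_{1\le y\le p}T(y)/y$. The parabola $\Pi(m)+cm$ is eventually below
$\N_k$ if $c<0$, and eventually above it if $c>c^*$. It crosses $\N_k$ infinitely
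often if $0<c<c^*$.
\end{cor}

\begin{proof}
The limit points of $sT(m/s)/m$ fill $[0,c^*]$.
\end{proof}

\begin{thm}\label{class}
Put $\delta=\liminf_i|m_{p^i+k-1}-m_{p^i}|$. Then
$$\N_k(m)\ge\Pi(m)+\tfrac\delta2\log_pm-O(1),$$
and the constant $\delta/2$ is best possible when $p$ is regular for $N$. The
following are equivalent: a sharp parabola exists; $\delta=0$; and $(p,N,k)$ is one
of the fourteen triples (\ref{list}).
\end{thm}

\begin{proof}
We prove the inequality for $\hat\N_k$. If $m/s$ is farther than a large constant
from $p^\Z$, use Proposition \ref{shape} and Lemma \ref{T}. Otherwise use
(\ref{vee}). At $m=m_{p^i}$, equation (\ref{vee}) also shows that the constant is
best possible for $\hat\N_k$. Now apply Corollary \ref{total}.

Suppose $\delta>0$, and let $\Pi'$ be a sharp parabola. Then $\N_k-\Pi\to\infty$, so
the polynomial $\Pi'-\Pi$ is unbounded above and grows at least linearly. This
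contradicts $\N_k(m_{p^i})-\Pi(m_{p^i})=O(i)$, which follows from (\ref{vee}) and the
proof of Theorem \ref{asym}.

Next we find when $\delta=0$. Let $\varepsilon_2$ and $\varepsilon_3$ count the
elliptic points of $\Gamma_0(N)$. For $N>1$ we have $\varepsilon_2\le\mu/3$, with
equality only for $N=2,5$, and $\varepsilon_3\le\mu/4$. The number $\delta$ involves a
sum of $|k-1|$ consecutive increments $m_l-m_{l-1}$.

For $p\ge5$, each increment is at least $s-\varepsilon_2/2-\varepsilon_3/3$. This is
positive unless $N=1$ and $p\le11$. For $p=3$, the increment ending at weight
$\kappa$ is
$$\mu/6\pm\varepsilon_2/2+\varepsilon_3\bigl(1/3-[\kappa\equiv2\bmod3]\bigr).$$
If $\varepsilon_3=0$, this is positive unless $N=2,5$. If $\varepsilon_3>0$ and $N>1$,
then $\varepsilon_2=0$ or $\varepsilon_2=\varepsilon_3\le\mu/7$. The increments are then
nonnegative, and positive unless $\kappa\equiv2\pmod 3$. So $\delta>0$: for $k=0$ and
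$k=2$, the single increment ends at $2\cdot3^i$ and $2\cdot3^i+4$ respectively.

For $(p,N)=(3,2),(3,5),(5,1),(7,1),(11,1)$ and $k=0$, the dimensions $m_l$, $l\ge2$,
are respectively
\begin{equation}\label{dims}
\lf l/2\rf-1,\quad 2\lf l/2\rf-1,\quad\lf l/3\rf,\quad\lf l/2\rf,\quad
\lf l/2\rf+\lf l/3\rf .
\end{equation}
For $k=2$, replace $l$ by $l-1$ and add a constant. So $\delta=0$ for $k=0,2$. In any
weight, the increments for these pairs are nonnegative, and three consecutive
ones have positive sum. So $\delta>0$ for other $k$.

For $(3,1)$ we compare the weights $k+6+12t$ and $3k+4+12t$, for large $t$. Equal
dimensions require them to differ by at most $14$, so $-6\le k\le8$. Inspection
leaves $k=-4,0,2,6$.

Finally, all six pairs are regular. The only cusp forms of weight at most $p+1$
are $\Delta$, with $a_{11}=534612\equiv1\pmod{11}$, and the form $q-4q^2+2q^3+\cdots$
of level $5$ and weight $4$. So for the triples (\ref{list}), $\N_k-\Pi$ is bounded
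below, and bounded along a subsequence of the $m_{p^i}$. Its values at integers have
bounded denominator. Their lower limit $c$ is therefore attained infinitely often,
and only finitely many values are smaller. Thus $\Pi+c$ is sharp.
\end{proof}

\subsection{The six parabolas in weight zero}

Let $k=0$. Let $\lambda_l$ be the mean of $G'$ on $[X_{l-1},X_l]$, with $\lambda_1=0$.
Reading off the breakpoints gives
$$\lambda_{l+1}-\lambda_l=1+v(l)+v(l+1)-[h\mid l](1+v(l))-[h\mid l+1](1+v(l+1))\ge0 .$$
So the $\lambda_l$ are the slopes of $\hat G$. Let $B'_Q$ be the mean of the one-sided
derivatives of $B_Q$. Summing, and using $\lf l/Q\rf+\lf(l-1)/Q\rf=2l/Q-1+B'_Q(l)$,
we obtain
$$\lambda_l=\frac{p-1}{p+1}\,l-1+\lambda^*_l,\qquad
\lambda^*_l=\sum_{q\ge1}\bigl(B'_{pq}(l)-B'_{hq}(l)\bigr).$$

\begin{lem}\label{sums}
Let $p\in\{3,5,7,11\}$, and let $c\in\{2,3\}$ divide $h$. For $n\ge0$, we have
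$\sum_{u=1}^n\lambda^*_{cu}\ge0$, with equality exactly when $n=\lf p^i/c\rf$ for
some $i\ge0$.
\end{lem}

\begin{proof}
Put $y=c(n+\frac12)$. For $c=2$, use $2B'_Q(l)=B_Q(l+1)-B_Q(l-1)$. By (\ref{tele}),
twice the sum is
$$T_0(y)-T_0(1)=\sum_{q\ge1}qR(y/pq)+(\|y\|^2-1)/2h\ge0 .$$
If it vanishes, then $\|y\|=1$, so the terms of $T(y)$ with $q<1$ vanish too. Then
$y$ is a power of $p$, by Lemma \ref{T}. The converse is clear.

For $c=3$, we have $\|y\|=3/2$ and, for $Q\ge3$,
$$3B'_Q(l)=B_Q(l+\tfrac32)-B_Q(l-\tfrac32)+[Q\mid l-1]-[Q\mid l+1].$$
Since $p\equiv-1\pmod3$, three times the sum is
$$\sum_{t\ge1}\Bigl(p^{t-1}R(y/p^t)-(-1)^t\bigl[\lf y/p^t\rf\equiv1\bmod3\bigr]\Bigr).$$
When the bracket is $1$, we have $\|y/p^t\|\ge1+1/(2p^t)$. By Lemma \ref{R}, every
term is nonnegative. A term vanishes exactly when $R(y/p^t)=0$, or when $t$ is even
and $\|y/p^t\|=1+1/(2p^t)$.

Suppose all terms vanish, and let $1<x=y/p^i<p$. The term $t=i+1$ shows that $\|x\|$
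is $x$ or $p+1-x$, so $\|x\|>1$. The term $t=i$ then gives $\|x\|=1+1/(2p^i)$; this is
automatic if $i=0$. So $y$ is $p^i+\frac12$ or $p^{i+1}-\frac12$, as required.
Conversely, let $y=p^i+(-1)^i/2$. Then $\|y/p^t\|=1+(-1)^t/(2p^t)$ for $t\le i$, and
Lemma \ref{R} shows that all terms vanish.
\end{proof}

\begin{thm}\label{table}
For the following pairs, $\N_0(m)$ is at least the stated parabola for all $m\ge0$.
Equality holds exactly at the stated values, $i\ge0$. No other pair $(p,N)$ with $p$
odd has a sharp parabola in weight zero.
$$\begin{array}{c|c|c}
(p,N)&\text{parabola}&\text{points of contact}\\ \hline
(3,1)&(3m^2+m)/2&(3^i-1)/2\\
(3,2)&(m^2+m)/2&(3^{i+1}-3)/2\\
(3,5)&(m^2-1)/4&3^{i+1}-2\\
(5,1)&m^2&\lf5^i/3\rf\\
(7,1)&(3m^2-m)/4&(7^i-1)/2\\
(11,1)&m^2/2&\lf11^i/2\rf+\lf11^i/3\rf
\end{array}$$
\end{thm}

\begin{proof}
The last sentence is part of Theorem \ref{class}, and the first row is
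\cite[Theorem 4.1]{sm}. In the other rows $\N_0=\hat\N_0$. Put
$A_c(n)=\sum_{u=1}^n\lambda_{cu}$. By Lemma \ref{sums},
$$A_c(n)\ge\frac{c(p-1)}{2(p+1)}\,n(n+1)-n,$$
with equality exactly for $n=\lf p^i/c\rf$. For $p=3$ we have $\lambda_2=0$. By
(\ref{dims}), rows two to five have respectively
$$\N_0(m)=A_2(m+1),\quad \N_0(2n-1)=2A_2(n),\quad \N_0(m)=A_3(m),\quad\N_0(m)=A_2(m).$$
In the last row put $n=\lf l/2\rf$, $n'=\lf l/3\rf$, $m=n+n'$ and $t=2n-3n'$. Then
$$\N_0(m)=A_2(n)+A_3(n')\ge m^2/2+t(t-1)/12 .$$
For $n=\lf11^i/2\rf$ and $n'=\lf11^{i'}/3\rf$, we have $t\in\{0,1\}$ exactly when
$i=i'$. Between the abscissas considered, together with $m=0$, the polygon is
linear. Each parabola is strictly convex, so there are no further contacts.
\end{proof}

\end{document}
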